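\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_{12}^{40}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A computer-free proof that 3-spheres have\\ more flag vectors than 4-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkmann and Ziegler showed that exactly one $3$-sphere, and no convex $4$-polytope, has the flag vector
$(f_0,f_1,f_2,f_3;f_{02})=(12,40,40,12;120)$. Their proof rests on an enumeration that ran for about two weeks on $45$ cores.
We prove the whole theorem by hand. Uniqueness follows from double counting and parity arguments on vertex--facet incidences,
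which also exhibit a threefold symmetry of the sphere. Non-polytopality follows from one strict inequality and its two images under this symmetry.
\end{abstract}

\section{Introduction}

By Steinitz's theorem \cite{StRa}, cellular $2$-spheres with the intersection property have the same combinatorial types as $3$-polytopes.
One dimension higher there are many non-polytopal spheres. It is much harder to see the difference in the face numbers, or in the flag vector
of Bayer \& Billera \cite{BaBi}, since this requires control of \emph{all} spheres with given parameters.

Here a \emph{$3$-sphere} is a regular CW decomposition of $S^3$ in which the intersection of any two faces is a face, possibly empty.
Spheres with isomorphic face lattices are identified. The flag vector is determined by the face numbers $f_0,\dots,f_3$ together with the number $f_{02}$
of incidences between vertices and $2$-faces \cite{BaBi}. We use two standard facts, which come from Steinitz's theorem and from the PL property of
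triangulated $3$-manifolds \cite{Moise}. First, the facets and vertex figures of a $3$-sphere have the face lattices of $3$-polytopes.
Second, reversing the face lattice of a $3$-sphere gives the face lattice of a $3$-sphere, its \emph{dual}.

The first flag vector that separates spheres from polytopes was identified by Brinkmann \& Ziegler \cite[Thm.~1.1]{BZ}.
It belongs to a sphere $\W$ that Werner \cite[Table~7.1]{Werner} had found by computer.
They proved uniqueness by an exhaustive enumeration, which took about two weeks on $45$ cores.
They proved non-polytopality by a computer-generated derivation with $23$ chirotope signs and two Grassmann--Pl\"ucker relations.
Later they separated the sets of $f$-vectors as well \cite{BZsmall}, and Firsching \cite[Sect.~5.1]{Firsching} obtained separating flag vectors
with nine vertices. These results also depend on large enumerations, and we know of no earlier proof without one, for any separating flag vector.
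We give such a proof for the original theorem.

\begin{theorem}[Brinkmann \& Ziegler]\label{thm:main}
Exactly one $3$-sphere has the flag vector
\[
(f_0,f_1,f_2,f_3;f_{02})=(12,40,40,12;120),
\]
and no convex $4$-polytope has it. Hence the flag vectors of $4$-polytopes form a proper subset of those of $3$-spheres.
\end{theorem}

\begin{proof}
In Section~\ref{sec:sphere} we describe $\W$ and check that it is a $3$-sphere with this flag vector.
By Proposition~\ref{prop:exists7}, any such sphere has a facet with seven vertices or a vertex in seven facets.
By Proposition~\ref{prop:seven}, it is then $\W$. By Proposition~\ref{prop:nonpoly}, it is not the boundary of a polytope.
\end{proof}

The proof uses no result of \cite{BZ} or \cite{Werner}. We do start from the same elementary observations on facet intersections and facet sizes
as the enumeration in \cite[Sect.~2.1]{BZ}, and we rederive them below. The search is replaced by Lemma~\ref{lem:count}.
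Its first part is a facet-by-facet count of the kind behind Bayer's quadratic inequalities \cite[Thm.~2]{Bayer}, and its last part is a parity condition.
The further results of \cite{BZ}, on other flag vectors, diagrams and embeddability, are not treated here.

\section{2s2s 3-spheres with 12 vertices and 40 edges}

We identify faces with their vertex sets. By the intersection property, a face whose vertices lie in a facet $F$ is a face of $F$.

\subsection{Werner's sphere}\label{sec:sphere}

The sphere $\W$ has vertices $p,n,s,a_i,b_i,c_i$, with indices modulo $3$, and facets
\begin{equation}\label{eq:facets}
\begin{aligned}
A&=\{p,a_0,a_1,a_2,b_0,b_1,b_2\}, &\qquad N_i&=\{n,p,a_i,b_i,c_i,c_{i+1}\},\\
B&=\{n,s,c_0,c_1,c_2\}, & S_i&=\{s,a_i,b_i,a_{i+1},c_{i+1},c_{i+2}\},\\
T&=\{s,a_0,a_1,a_2\}, & T_i&=\{p,b_i,a_{i+1},c_{i+1}\}.
\end{aligned}
\end{equation}
The vertices $v_0,\dots,v_{11}$ of \cite{BZ} are $p,c_1,a_1,b_0,a_0,a_2,b_1,b_2,c_0,n,c_2,s$, in this order.

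The facets $T,T_i$ are tetrahedra, and $B$ is a bipyramid with apexes $n,s$. The others are tetrahedra with vertices stacked onto some of their triangles:
\begin{compactitem}
\item $A$ is $pa_0a_1a_2$, with each $b_i$ stacked onto $pa_ia_{i+1}$;
\item $N_i$ is $pa_ic_ic_{i+1}$, with $n$ stacked onto $pc_ic_{i+1}$ and $b_i$ onto $pa_ic_{i+1}$;
\item $S_i$ is $sa_ia_{i+1}c_{i+1}$, with $b_i$ stacked onto $a_ia_{i+1}c_{i+1}$ and $c_{i+2}$ onto $sa_{i+1}c_{i+1}$.
\end{compactitem}
Their triangles match up in $40$ pairs, namely $A\cap T=a_0a_1a_2$ and
\begin{align*}
A\cap N_i&=pa_ib_i, & A\cap T_i&=pb_ia_{i+1}, & A\cap S_i&=a_ib_ia_{i+1},\\
B\cap N_i&=nc_ic_{i+1}, & B\cap S_i&=sc_{i+1}c_{i+2}, & T\cap S_i&=sa_ia_{i+1},\\
T_i\cap N_i&=pb_ic_{i+1}, & T_i\cap N_{i+1}&=pa_{i+1}c_{i+1}, & T_i\cap S_i&=b_ia_{i+1}c_{i+1},\\
S_i\cap N_i&=a_ib_ic_{i+1}, & S_i\cap N_{i+1}&=a_{i+1}c_{i+1}c_{i+2}, & S_i\cap S_{i+1}&=sa_{i+1}c_{i+2},\\
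N_i\cap N_{i+1}&=npc_{i+1}.
\end{align*}
All other pairs of facets share at most one vertex, so we have a regular CW complex with the intersection property.

The order $A,T_0,T_1,T_2,N_0,N_1,N_2,B,S_0,S_1,S_2,T$ is a shelling. Indeed, each $T_i$ is attached along one triangle.
The facets $N_0,N_1,N_2$ are attached along three, four and five consecutive triangles at $p$, and $B$ along the three triangles at $n$.
The facets $S_0,S_1,S_2$ are attached along all but three, two and one consecutive triangles at $s$.
These are discs, so we obtain a ball, which $T$ closes up to a sphere. It has $f_{02}=3f_2=120$, and $f_1=40$ by Euler's equation.

\subsection{Counting incidences}

From now on $K$ is any $3$-sphere with the flag vector of Theorem~\ref{thm:main}, and $V$ is its vertex set.
Since $f_{02}=3f_2$, all $2$-faces are triangles. There are thus $120=3f_1$ incidences of edges and triangles, so each edge lies in exactly
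three triangles and three facets. In other words, $K$ is $2$-simplicial and $2$-simple (``2s2s'').
The dual of $K$ has the same flag vector, so \emph{every statement that we prove for all such $K$ also holds with vertices and facets interchanged}.

Two facets with a common edge have a common triangle. Hence two facets share $0$, $1$ or $3$ vertices.
We call them \emph{opposite} if they share none, and \emph{adjacent}, or \emph{neighbours}, if they share three.
Dually, two vertices lie in $0$, $1$ or $3$ common facets. They are \emph{opposite} in the first case, and adjacent (joined by an edge) exactly in the last.
We write $z(F)$ and $z(v)$ for the numbers of opposites of a facet $F$ and of a vertex $v$.

The \emph{size} $|F|$ of a facet is its number of vertices, and the \emph{size} $|v|$ of a vertex is the number of facets containing it.
A facet of size $k$ has $2k-4$ triangles, hence $2k-4\le 11$ neighbours, and $\sum_F(2|F|-4)=80$.
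So the sizes of the facets lie between $4$ and $7$ and add up to $64$. The same holds for vertices. Put
\[
x(v)=|v|-5,\qquad y(F)=|F|-5,\qquad x(R)=\sum_{v\in R}x(v)\quad\text{for }R\subseteq V.
\]
Then $x(V)=\sum_F y(F)=4$.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{compactenum}[\rm(a)]
\item Every facet satisfies $x(F)=3-z(F)$. Dually, $\sum_{F\ni v}y(F)=3-z(v)$.
\item $\sum_F z(F)=16-\sum_v x(v)^2$.
\item If $F,G$ are opposite and $R=V\setminus(F\cup G)$, then $x(R)=z(F)+z(G)-2$.
\item If $z(v)=0$ and $v\notin F$, then the number of facets that contain $v$ and are opposite to $F$ is congruent to $|v|+|F|$ modulo $2$.
\end{compactenum}
\end{lemma}

\begin{proof}
The facet $F$ meets $11-z(F)$ other facets, and $2|F|-4$ of them in three vertices. Thus
\[
x(F)+4|F|=\sum_{v\in F}(|v|-1)=\sum_{G\ne F}|F\cap G|=11-z(F)+2(2|F|-4),
\]
which is (a). Summing (a) gives (b), since $\sum_F x(F)=\sum_v x(v)|v|=20+\sum_v x(v)^2$.
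Part (c) follows from (a) and $x(V)=4$.
For (d), count the pairs $(u,G)$ with $u\in F\cap G$ and $v\in G$. Each $u\in F$ occurs an odd number of times.
So does each facet $G\ni v$, except that those opposite to $F$ do not occur.
\end{proof}

The vertex figure at $v$ is a simple $3$-polytope whose vertices are the neighbours of $v$ and whose $2$-faces correspond to the facets at $v$.
For $|v|=4$ it is a tetrahedron, so the facets at $v$ are pairwise adjacent.
For $|v|=5$ it is a triangular prism, and we call the three facets that correspond to its quadrilaterals the \emph{side facets} at $v$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{compactenum}[\rm(a)]
\item No two tetrahedra of $K$ are adjacent.
\item An edge whose ends have sizes $4$ and $5$ lies in a tetrahedron.
\item If $v$ and its three side facets all have size $5$, then every facet missing $v$ is opposite to one of these side facets.
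\end{compactenum}
\end{lemma}

\begin{proof}
(a) If $abcd$ and $abce$ are facets, then the third facets at the edges $ab$, $ac$, $bc$ all contain $d$ and $e$.
They meet pairwise in the triangles $ade$, $bde$, $cde$, so they are the tetrahedra $abde$, $acde$, $bcde$.
But the boundary of a $4$-simplex cannot be a proper subcomplex of a $3$-sphere.

(b) Each vertex of a prism lies on a triangle, so the end of size $5$ has degree $3$ in some facet containing the edge.
The other end has degree $3$ in all its facets. A simplicial $3$-polytope with adjacent vertices of degree $3$ is a tetrahedron.

(c) Each side facet consists of $v$ and the four vertices of its quadrilateral, so every vertex other than $v$ lies in none or two of them.
The three intersection numbers with a facet missing $v$ therefore have an even sum. They cannot all be $1$ or $3$.
\end{proof}

\subsection{Size seven occurs}

\begin{prop}\label{prop:exists7}
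The sphere $K$ has a facet or a vertex of size $7$.
\end{prop}

\begin{proof}
Suppose that all sizes are at most $6$. This assumption is self-dual, so the dual of each step below holds too.

\smallskip\noindent
\emph{Step 1: If $F,G$ are opposite and $|F|=6$, then $|G|=6$.}

Let $|G|=5$, and let $v$ be the vertex outside $F\cup G$. A facet at $v$ cannot be adjacent to both $F$ and $G$, so it has size at most $3+1+1=5$.
Suppose that a third facet is opposite to $F$ or $G$. It must be a tetrahedron at $v$, so $z(v)\ge4$ by Lemma~\ref{lem:count}(a).
But $|v|\ge6$ by Lemma~\ref{lem:count}(c), so $v$ also has eight neighbours, which is too many.
Hence $z(F)=z(G)=1$ and $|v|=5$. Every facet at $v$ now meets both $F$ and $G$, and so has size $5$. This contradicts Lemma~\ref{lem:local}(c).

Let $|G|=4$, and let $q$ be the number of facets adjacent to both $F$ and $G$. These are contained in $F\cup G$.
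Of the ten facets other than $F$ and $G$, exactly $10-(8+4-q)=q-2$ are adjacent to neither.
Each of those is a tetrahedron containing the two vertices outside $F\cup G$, so $q\in\{2,3\}$ by Lemma~\ref{lem:local}(a).
Number the neighbours $G_1,\dots,G_4$ of $G$ so that $G_1,G_2$ are adjacent to $F$ and $G_4$ is not.
Each $G_i\cap G_j$ consists of an edge of $G$ and a vertex $g_{ij}\notin G$.
Both $g_{14}$ and $g_{24}$ lie in $F\cap G_4$, so they coincide, and hence equal $g_{12}$.
If $G_3$ is adjacent to $F$, then $g_{34}\in F\cap G_4$ as well. If it is not, the argument used for $G_4$ gives $g_{12}\in G_3$.
Either way $g_{14}=g_{24}=g_{34}$. So $G_4$ is a tetrahedron, contrary to Lemma~\ref{lem:local}(a).

\smallskip\noindent
\emph{Step 2: No facet or vertex of size $6$ has an opposite.}

Otherwise, by Step 1 and duality, we may assume that two facets $F,G$ of size $6$ partition $V$.
Every other facet meets both, so $z(F)=z(G)=1$ and all facets have even size.
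Since $x(G)=2$, some $v\in G$ has size $6$, and Lemma~\ref{lem:count}(d) shows that $z(v)\ne0$.
By the dual of the argument just given, all vertices have even size too.
Then $x(H)$ is even and $z(H)$ is odd for each of the twelve facets $H$. But $\sum_H z(H)=4$ by Lemma~\ref{lem:count}(b), a contradiction.

\smallskip
Lemma~\ref{lem:count}(d) now applies to all vertices of size $6$, with two consequences.
\begin{compactenum}[\rm(i)]
\item If $|F|=5$, then every vertex of size $6$ lies in $F$ or in a facet opposite to $F$.
\item If a tetrahedron has exactly one opposite $G$, then $z(G)\ge3$. Indeed, $G$ has no vertex of size $6$, so $x(G)\le0$.
\end{compactenum}

\smallskip\noindent
\emph{Step 3: Every facet $F$ of size $5$ has exactly one opposite, and this has size $5$.}

As $x(V\setminus F)=1+z(F)>0$, (i) shows that $F$ has an opposite $G$. Put $R=V\setminus(F\cup G)$.
If $z(F)=1$, then $x(R)\le0$ by (i), so $z(G)=1$ by Lemma~\ref{lem:count}(c). Then $|G|=5$ by (ii) and Step 2.
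It remains to exclude $z(F)\ge2$.

Suppose first that we can choose $G$ of size $5$. Then $z(G)\ge2$, by the previous paragraph applied to $G$.
So $x(R)\ge2$, and both vertices $v,w$ of $R$ have size $6$. By Step 2, the values $y(H)$ of the facets at $v$ add up to $3$, and likewise at $w$.
A facet containing just one of $v,w$ has size at most $3+1+1=5$.
Hence three facets contain both, these have size $6$, and no tetrahedron meets $R$.
But a second opposite of $F$ lies in $G\cup R$, so it is a tetrahedron meeting $R$ or a facet of size $5$ containing $R$.

So all opposites of $F$ are tetrahedra. They lie in the $7$-set $V\setminus F$ and pairwise share at most one vertex.
Hence there are exactly two, $G$ and $G'$, and they cover $V\setminus F$ and share one vertex $v$.
As $G,G'$ are not adjacent, $x(v)\ge0$. As $z(F)=2$, (ii) gives $z(G),z(G')\ge2$. Thus
$4=x(F)+x(G)+x(G')-x(v)\le3$, a contradiction.

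\smallskip\noindent
\emph{Step 4: The final count.}

Let $\sigma$ be the sum of $z$ over the tetrahedra, and $\sigma^*$ its sum over the vertices of size $4$.
There are $12-\sum_F y(F)^2$ facets of size $5$, so Steps 2 and 3 and Lemma~\ref{lem:count}(b) give
$\sigma=4+\sum_F y(F)^2-\sum_v x(v)^2$. Adding the dual equation yields $\sigma+\sigma^*=8$. Moreover,
\[
12+\sigma=\sum_F y(F)\,(3-z(F))=\sum_F\sum_{v\in F}x(v)\,y(F),
\]
and the right-hand side is self-dual. So $\sigma=\sigma^*=4$.
By Steps 2 and 3, tetrahedra are opposite only to tetrahedra, so they form exactly two opposite pairs.
Then some tetrahedron has exactly one opposite $G$, and $z(G)\le2$. This contradicts (ii).
\end{proof}

\subsection{Size seven determines the sphere}

Let $F$ be a facet of size $7$. It is adjacent to all other facets but one, which we call $G$.
Put $\lambda=|F\cap G|\in\{0,1\}$ and $U=V\setminus F$.
For each of the five vertices $w\in U$, let $d(w)$ be the number of its neighbours in $U$, and $o(w)$ the number of its opposites in $F$.

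By Lemma~\ref{lem:count}(a), the vertex sizes add up to $37+\lambda$ on $F$, and so to $27-\lambda$ on $U$.
The degrees $2|v|-4$ thus add up to $46+2\lambda$ on $F$. Since $F$ has $15$ edges, $31+2\lambda$ edges meet $F$, and
\begin{equation}\label{eq:edges}
U\text{ spans }9-2\lambda\text{ edges}.
\end{equation}
For $w\in U$, count the pairs $(u,H)$ with $u\in F\cap H$ and $w\in H$, as in Lemma~\ref{lem:count}(d).
Counting by $u$ gives $7-o(w)+2(2|w|-4-d(w))$. Counting by $H$ gives $3|w|$ if $w\notin G$, and $3|w|-3+\lambda$ if $w\in G$. Therefore
\begin{equation}\label{eq:size}
|w|=2d(w)+o(w)+\begin{cases}1&\text{if }w\notin G,\\ \lambda-2&\text{if }w\in G.\end{cases}
\end{equation}
Summing over $U$, we find that $\omega:=\sum_{w\in U}o(w)$ equals $3|G|-14$ if $\lambda=0$, and $2|G|-9$ if $\lambda=1$.
Since $\omega\ge0$ and $|G|\le5+\lambda$,
\begin{equation}\label{eq:cases}
(\lambda,|G|,\omega)\in\{(0,5,1),\ (1,5,1),\ (1,6,3)\}.
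\end{equation}
A facet of size $5$ is a bipyramid, with two \emph{apexes} and three \emph{equator} vertices.

\begin{lemma}\label{lem:opposite}
Every facet of size $7$ has an opposite of size $5$, and so does every vertex of size $7$.
\end{lemma}

\begin{proof}
By \eqref{eq:cases} and duality it suffices to exclude $\lambda=1$. So let $F\cap G=\{u\}$.
By \eqref{eq:size}, a vertex $w\in U$ of even size has $o(w)\ge1$. Hence at most $2|G|-9$ vertices of even size lie outside $F$. The dual statement reads:
\begin{compactitem}
\item[$(*)$] If a vertex $m$ of size $7$ has no opposite, then its unique non-neighbour $m'$ has size $5$ or $6$, and at most $2|m'|-9$ facets of even size miss $m$.
\end{compactitem}

\smallskip\noindent
\emph{Case 1: $|G|=6$.}
Then $F\cup G=V$, so $z(F)=z(G)=z(u)=0$ and $x(u)=x(F)+x(G)-4=2$.
Thus $|u|=7$. Each of the five facets missing $u$ meets both $F$ and $G$, so it has even size. This contradicts $(*)$.

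\smallskip
By duality, we now know that $|m'|=5$ in $(*)$.
In the remaining cases $G$ is a bipyramid, $\omega=1$, and exactly one vertex $t$ lies outside $F\cup G$.

\smallskip\noindent
\emph{Case 2: $u$ is on the equator of $G$.}
A vertex $v$ lies in $3|v|-6$ triangles, and these numbers add up to $72$ on $F$.
This sum counts the ten triangles of $F$ three times, and the third triangle at each of the $15$ edges of $F$ twice.
So $37$ triangles meet $F$, and $U$ spans three triangles and seven edges.
The set $G\setminus\{u\}$ spans two triangles and five edges. Hence $t$ has exactly two neighbours in $U$, and they are adjacent.

In particular, some apex $s$ of $G$ is not adjacent to $t$. It has $d(s)=2$, so \eqref{eq:size} forces $o(s)=1$ and $|s|=4$.
As $\omega=1$, the other apex must be adjacent to $t$. So some equator vertex $w\ne u$ is not, and it has $d(w)=3$, $o(w)=0$ and $|w|=5$.
By Lemma~\ref{lem:local}(b), the edge $sw$ lies in a tetrahedron. This is impossible, since every tetrahedron has three vertices in $F$.

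\smallskip\noindent
\emph{Case 3: $u$ is an apex of $G$.}
Now $G\setminus\{u\}$ spans six edges, so $t$ has a unique neighbour $m$ in $U$, and $d(m)=4$.
From \eqref{eq:size} we get $o(t)=1$ and $|t|=4$, and then $o(m)=0$ and $|m|=7$. So $m$ has no opposite.
Exactly one facet $D$ contains $t$ and misses $m$. The three neighbours of $t$ in $D$ form the triangle $D\cap F$,
so $D$ is a tetrahedron with $D\cap U=\{t\}$. By $(*)$, it is the only facet of even size that misses $m$.

Let $H$ be a neighbour of $G$ that misses $m$. Then $H\ne D$, so $H$ misses $t$. Thus $|H|=5$ if $u\in H$, and $|H|=6$ otherwise.
The latter has just been excluded, so each triangle of $G$ contains $u$ or $m$. This means that $m$ is the other apex of $G$.
Hence $u=m'$, and $|u|=5$. The facets $F,G$ at $u$ are not adjacent, so the side facets at $u$ are the other three, which are neighbours of $G$.
They miss $m$, so they have size $5$. Every neighbour of $G$ contains two of the three equator vertices.
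So a neighbour of $G$ at $m$ misses $u$ but meets all three side facets, contrary to Lemma~\ref{lem:local}(c).
\end{proof}

\begin{prop}\label{prop:seven}
If $K$ has a facet or a vertex of size $7$, then $K=\W$.
\end{prop}

\begin{proof}
Suppose first that there is a facet $F$ of size $7$. By Lemma~\ref{lem:opposite}, $G=U$ is a bipyramid and $\omega=1$.
By \eqref{eq:size}, its equator vertices have size at least $6$, and some apex $n$ has $o(n)=0$ and $|n|=4$.
So $n$ has exactly one neighbour $p$ in $F$, and the facets at $n$ are $G$ and the three facets $N_0,N_1,N_2$ at the edge $np$.
Since $o(n)=0$, the three triangles $N_i\cap F$ cover the seven vertices of $F$.
Hence the link of $p$ in the boundary of $F$ is a hexagon, and the $N_i$ contain alternate edges of it.

It follows that $|p|=7$. By Lemma~\ref{lem:opposite}, $p$ has an opposite of size $5$, which can only be the other apex $s$ of $G$.
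So the five facets missing $p$ are those containing $s$. They are $G$ and the neighbours of $F$ along its four triangles that miss $p$.
These four triangles triangulate the hexagon. Each vertex of the hexagon shares one or three facets with $s$, so it lies in one or three of the triangles.
As there are twelve incidences, the triangulation consists of three ears and a central triangle.
We can therefore label the hexagon $a_0b_0a_1b_1a_2b_2$, with ears $a_ib_ia_{i+1}$, and the equator $c_0c_1c_2$, so that
\[
F=A,\qquad G=B,\qquad N_i=\{n,p,a_i,b_i,c_i,c_{i+1}\}.
\]
Seven neighbours of $F$ remain to be determined.

The neighbour along $pb_ia_{i+1}$ misses $n$ and $s$, so it has just one vertex in $G$.
It shares an edge, hence a triangle, with each of $N_i$ and $N_{i+1}$. So that vertex is $c_{i+1}$, and the facet is $T_i$.

The neighbour along $a_ib_ia_{i+1}$ contains $s$. It shares an edge with $T_i$, so it contains $c_{i+1}$, and hence one more equator vertex.
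This cannot be $c_i$, which would give four common vertices with $N_i$. So the facet is $S_i$.

The neighbour along $a_0a_1a_2$ contains $s$. All six neighbours of $G$ have been found, so this facet is $T$.
We have obtained the list \eqref{eq:facets}. It determines the face lattice, as every face is an intersection of facets.

Finally, we saw that a facet of size $7$ forces a vertex $p$ of size $7$. By duality, a vertex of size $7$ forces a facet of size $7$.
\end{proof}

\section{Non-polytopality}

We use five facet inequalities as coordinates, as is done for reduced slack matrices \cite{GMW}.
The resulting cycle of inequalities is of the same kind as in the classical example of a non-regular triangulation of two nested triangles; see \cite[Lecture~5]{Ziegler}.

\begin{prop}\label{prop:nonpoly}
No convex $4$-polytope has the facet list \eqref{eq:facets}.
\end{prop}

\begin{proof}
Suppose that one does, and pass to the cone over it. The vertices become vectors in $\R^5$, which we may rescale by positive factors.
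Each facet has a linear form that vanishes on its vertices and is positive on all other vertices.

Of the five nonzero vectors $n,p,c_0,c_1,c_2$, the facet $B$ misses only $p$, and $N_{i+1}$ misses only $c_i$.
So these vectors form a basis. Up to positive factors, the forms of $B$ and $N_{i+1}$ are the coordinates belonging to $p$ and $c_i$.
The vertex $a_i$ lies in $N_i$, but not in $B$ or $N_{i+1}$. After rescaling it, we therefore have
\[
a_i=p+h_in+\alpha_ic_i+\beta_ic_{i+1}\qquad\text{with }\alpha_i>0.
\]
The form $\ell_i$ of $S_i$ vanishes on $a_i,a_{i+1},c_{i+1},c_{i+2}$, so
\[
0=\ell_i(a_i-a_{i+1})=(h_i-h_{i+1})\,\ell_i(n)+\alpha_i\,\ell_i(c_i).
\]
Since $n,c_i\notin S_i$, this gives $h_i<h_{i+1}$. Thus $h_0<h_1<h_2<h_0$, a contradiction.
\end{proof}

\end{document}
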